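\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Sym}{Sym}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cI{\mathcal I}
\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\str#1{\langle#1\rangle}
\def\vk{\varkappa}\def\eps{\varepsilon}\def\Z{\mathbf Z}
\def\sle{\subseteq}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphism towers]
{Automorphism towers of relatively free groups of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Subgroups of small index}

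A group is {\it complete} when it has trivial center and no outer
automorphisms, so that its automorphism tower is constant. Baumslag
expected relatively free groups to have short automorphism towers.
Dyer and Formanek confirmed this for a free group $F_n$ of finite rank
$n\ge2$ by showing that $\Aut(F_n)$ is complete \cite{DF1}. They reached
the same conclusion for $F_n/R'$ when $R\le F_n'$ is characteristic and
$F_n/R$ is residually torsion-free nilpotent \cite{DF2}.

For a free group $F$ of infinite rank, Tolstykh established completeness
of $\Aut(F)$ in \cite{T1}, and treated the nonabelian free nilpotent
groups in \cite{T2}. The main theorem of his paper \cite{T3} says that
$\Aut(F/R')$ is complete if $R\le F'$ is fully invariant and $F/R$ is
residually torsion-free nilpotent. That paper also covers some other
torsion-free groups $F/R$ whose integral group rings have only trivial
units. See \cite{Ro} for a survey.

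Our purpose is to remove these restrictions on $R$, and to settle the
tower problem in infinite rank for all varieties of groups. We prove that
{\it $\Aut(F/R')$ is complete for every proper fully invariant subgroup
$R$ of $F$} (Theorem \ref{FR}). We also prove that $\Aut(G)$ is complete
for every nonabelian residually torsion-free nilpotent relatively free
group $G$ of infinite rank (Theorem \ref{RTFN}). Both results come from a
description of all isomorphisms between automorphism groups of relatively
free groups of infinite rank (Theorem \ref{Iso}). This description
implies that {\it $\Aut(\Aut(G))$ is complete for every relatively free
group $G$ of infinite rank} (Theorem \ref{Tower}). The second step cannot
be dropped, even for centerless metabelian $G$ (Proposition
\ref{Example}). Groups of finite rank are not considered here.

The first tool is the small index property, which we prove in this
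section for all varieties and all infinite ranks (Theorem \ref{SIP}).
In countable rank it was obtained for free groups and for several classes
of varieties by Bryant and Evans \cite{BE} and by Bryant and Roman'kov
\cite{BR1,BR2}. In arbitrary rank it was obtained for nilpotent varieties
in \cite{T4}. Theorem \ref{SIP} answers the question of Bryant and Evans
on the variety generated by a finite simple group (see
\cite[\S\,7]{MR}) and the question in \cite{T4} on free groups of
uncountable rank. The idea of using generic automorphisms comes from
\cite{HHLS,LS,BE}.

Throughout, $G$ is a nontrivial relatively free group of infinite rank
$\vk$, and $\Gamma=\Aut(G)$. We fix a basis $\cX$ of $G$, call its members
{\it letters}, and regard $\Pi=\Sym(\cX)$ as a subgroup of $\Gamma$.
Pointwise stabilizers are written $\Gamma_{(\cU)}$, $\Pi_{(\cU)}$. A set
is {\it small} if its cardinality is less than $\vk$. An automorphism
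{\it preserves} a subgroup if it maps that subgroup onto itself. Since
$\str\cA\cap\str\cB=\str{\cA\cap\cB}$ for $\cA,\cB\sle\cX$, we may speak
of the letters {\it occurring} in an element of $G$. If
$\cX\setminus\cA$ is infinite, the elements of $G$ fixed by $\Pi_{(\cA)}$
are exactly those of $\str\cA$. The {\it exponent} of $G$ is the order of
a letter, taken to be $0$ if this order is infinite.

An injection $a:\cX\to\cX$ extends to an isomorphism $G\to\str{a\cX}$.
For $\gamma\in\Gamma$, let $\gamma^a$ be the automorphism which equals
$a\gamma a^{-1}$ on $\str{a\cX}$ and fixes the letters outside $a\cX$.
The map $\gamma\mapsto\gamma^a$ is a homomorphism. As in
\cite[Lemma 2.1]{BR1}, for $\cE\sle\cX$ we have
\begin{equation}\label{approx}
\gamma^a|_\cE=\gamma|_\cE\quad
\text{if $a$ fixes all letters occurring in $\cE\cup\gamma\cE$.}
\end{equation}

Suppose that $\cX=\cX_0\sqcup\cC$ with $\cC$ countably infinite. Call
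$\delta\in\Gamma_{(\cX_0)}$ {\it filtered over $\cX_0$} if there are a
partition of $\cC$ into infinite sets $\cB_0,\cB_1,\ldots$ and finite sets
$\cE_n\sle\cX_0$ such that $\delta$ preserves
$\str{\cE_n,\cB_0,\ldots,\cB_n}$ for every $n$.

\begin{Lem}\label{Filtered}
In this situation every element of $\Gamma_{(\cX_0)}$ is a product of four
automorphisms filtered over $\cX_0$.
\end{Lem}

\begin{proof}
If $D=D^{-1}$ is a dense $G_\delta$ subset of a completely metrizable
group, then $D\cap\gamma D\ne\varnothing$ for all $\gamma$ by Baire's
theorem. Hence every element is a product of two members of $D$. We use
this twice.

The group $\Gamma_{(\cX_0)}$ is completely metrizable in the topology of
pointwise convergence. Its elements that fix infinitely many letters of
$\cC$ form a $G_\delta$ set, which is dense by \eqref{approx}. So it
suffices to write an element $\gamma$ of this set as a product of two
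filtered automorphisms.

Choose disjoint infinite sets $\cZ_0,\cZ_1,\ldots\sle\cC$ fixed pointwise
by $\gamma$. Choose finite sets $\cF_0\sle\cF_1\sle\ldots\sle\cX$ whose
union contains $\cC$ and which satisfy
$\gamma^{\pm1}\cF_n\sle\str{\cF_{n+1}}$. Put
$\cI_n=\cF_n\cup\cZ_0\cup\ldots\cup\cZ_n$. Then $\gamma$ belongs to the
group
$$
\Lambda=\{\lambda\in\Gamma_{(\cX_0)}:\ \text{for each $n$ there is $m$
with }\lambda^{\pm1}\cI_n\sle\str{\cI_m}\}.
$$
The subgroups $\Lambda_{(\cI_n)}$ form a base at the identity for a group
topology on $\Lambda$. A complete compatible metric assigns to
$\lambda\ne\lambda'$ the distance $2^{-n}$, where $n$ is least such that
$\lambda,\lambda'$ or their inverses differ on $\cI_n$.

The elements of $\Lambda$ preserving infinitely many of the groups
$\str{\cI_n}$ are filtered, and they form a $G_\delta$ set. It remains to
see that this set is dense. Given $\lambda$ and $n$, take $m\ge n$ with
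$\lambda\cI_n\sle\str{\cI_m}$. When the letters of $\cX_0\setminus\cI_m$
are sent to $1$, the automorphism $\lambda$ induces an automorphism of
$\str{\cI_m\cup\cC}$. Transport the latter along a bijection
$$
\cI_m\cup\cC\to\cI_m\cup(\cC\cap\cI_{m+1})
$$
which fixes $\cI_m$ pointwise, and extend it by the identity on the other
letters. The result fixes $\cX_0$ pointwise, agrees with $\lambda$ on
$\cI_n$, and preserves $\str{\cI_k}$ for all $k>m$.
\end{proof}

Fix a small set $\cU\sle\cX$. Given a partition of $\cX\setminus\cU$ into
countably infinite {\it blocks} $\cB_i$ $(i<\vk)$, write
$G(J)=\str{\cU,\cB_j:j\in J}$ for $J\sle\vk$. An element of
$\Gamma_{(\cU)}$ is {\it triangular} for this partition if every $i<\vk$
is the largest member of a finite set $J$ such that $G(J)$ is preserved.

\begin{Lem}\label{Four}
Every $\alpha\in\Gamma_{(\cU)}$ is a product of four automorphisms, each
triangular for some partition.
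\end{Lem}

\begin{proof}
For countable $\vk$ this is Lemma \ref{Filtered}. Let $\vk$ be
uncountable. Every countable set of letters lies in a countable set of
letters generating a subgroup preserved by $\alpha$. Thus $\cX$ is the
union of a continuous chain $(\cX_\xi:\xi<\vk)$ such that $\cX_0=\cU$, each
$\cX_{\xi+1}\setminus\cX_\xi$ is countably infinite, and $\alpha$ preserves
each $\str{\cX_\xi}$.

We construct the four factors and their four partitions along this chain,
taking unions at limit stages. Suppose that
$\alpha=\beta_1\beta_2\beta_3\beta_4$ on $\str{\cX_\xi}$. Extend the
$\beta_j$ to $\str{\cX_{\xi+1}}$ by fixing the new letters. By Lemma
\ref{Filtered}, on this group we have
$$
\alpha=\beta_1\beta_2\beta_3\beta_4\,\delta_1\delta_2\delta_3\delta_4
=(\beta_1\delta_1')(\beta_2\delta_2')(\beta_3\delta_3')(\beta_4\delta_4'),
$$
where $\delta_j$ is filtered over $\cX_\xi$, and
$\delta_j'=\beta\delta_j\beta^{-1}$ with
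$\beta=\beta_{j+1}\cdots\beta_4$. The automorphism $\delta_j'$ is also
filtered: keep the sets $\cB_n$, and replace $\cE_n$ by the set of letters
occurring in $\beta\cE_n$.

Append these sets $\cB_n$, in order, to the blocks of $\beta_j$. Every
finite subset of $\cX_\xi$ lies in a subgroup generated by $\cU$ and
finitely many old blocks and preserved by $\beta_j$. Hence
$\beta_j\delta_j'$, which agrees with $\beta_j$ on $\cX_\xi$, satisfies
the triangularity condition at each new block. At the end the blocks have
order type $\omega\cdot\vk=\vk$.
\end{proof}

\begin{Prop}\label{Generic}
Let $\cU\sle\cX$ be small, and suppose that
$\Pi_{(\cU)}\le\Sigma\le\Gamma_{(\cU)}$ with
$|\Gamma_{(\cU)}:\Sigma|<2^\vk$. Then $\Sigma=\Gamma_{(\cU)}$.
\end{Prop}

\begin{proof}
By Lemma \ref{Four}, it is enough to fix a partition $(\cB_i:i<\vk)$ and
show that $\Sigma$ contains every $\alpha$ which is triangular for it.
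Enumerate each block by the natural numbers. Then $\Sym(\vk)$ acts by
permuting the blocks, and so becomes a subgroup of $\Sigma$.

An {\it $i$-move} is an automorphism $\lambda$ which fixes all letters
outside $\cB_i$ and preserves $G(J\cup\{i\})$ for some finite
$J\not\ni i$. The least such $J$ is denoted by $d(\lambda)$. The move is
{\it descending} if all members of $d(\lambda)$ are less than $i$. For
$j\notin d(\lambda)$, the {\it copy of $\lambda$ at $j$} is the $j$-move
$\lambda^{(j)}=(i\,j)\lambda(i\,j)$.

For an endomorphism $\beta$ and $J\sle\vk$, let $\beta_J$ agree with
$\beta$ on the blocks indexed by $J$ and fix all other letters. Write
$\beta_i=\beta_{\{i\}}$. We claim that $\beta\mapsto(\beta_i:i<\vk)$ is a
bijection from the triangular automorphisms onto the sequences of
descending $i$-moves.

Indeed, let $\beta$ be triangular and preserve $G(J)$, where $J$ is finite
with maximum $i$. It preserves $G(\{j:j<i\})$, and therefore also
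$G(J\setminus\{i\})$. Hence
\begin{equation}\label{move}
\beta_i=\beta_J(\beta_{J\setminus\{i\}})^{-1}
\end{equation}
is a descending $i$-move. Conversely, a sequence of descending moves
$\beta_i$ defines an endomorphism $\beta$ fixing $\cU$. Call $J$
{\it $\beta$-closed} if $d(\beta_j)\sle J$ for all $j\in J$. By induction,
each $i$ is the maximum of a finite $\beta$-closed set. For a
$\beta$-closed set $J=\{j_1<\ldots<j_n\}$ we have
\begin{equation}\label{prod}
\beta_J=\beta_{j_n}\cdots\beta_{j_1},
\end{equation}
so $\beta$ restricts to an automorphism of $G(J)$. Thus $\beta$ is a
triangular automorphism. The same induction gives finite sets closed for
two triangular automorphisms at once, so the triangular automorphisms form
a group.

Split $\vk$ into two sets of cardinality $\vk$, one of which is $J$, and
write $\alpha=\alpha_J\cdot(\alpha_J)^{-1}\alpha$. Treating the factors
separately, we may assume that $\alpha_i=1$ for all $i$ in a set $K$ of
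cardinality $\vk$.

Let $\Lambda$ be the group generated by all $\alpha_i$ and all
transpositions of blocks. It has cardinality $\vk$. By \eqref{move} and
\eqref{prod}, the triangular automorphisms $\beta$ with all
$\beta_i\in\Lambda$ form a group $T$, and $\alpha\in T$. Call $\gamma\in T$
{\it generic on} $J\sle\vk$ if for every move $\lambda\in\Lambda$ there
are $\vk$ indices $j\in J$ with $\gamma_j=\lambda^{(j)}$.

\begin{claim}\label{conj}
If $\gamma,\gamma'\in T$ are generic on $\vk$, they are conjugate under
$\Sym(\vk)$.
\end{claim}

Consider bijections $p:J\to J'$ between small sets such that $J$ is
$\gamma$-closed, $J'$ is $\gamma'$-closed, and the induced isomorphism
$G(J)\to G(J')$ carries $\gamma$ to $\gamma'$. The empty map is one of
them. Given $p$, let $i$ be the least index outside $J$, so that
$d(\gamma_i)\sle J$. Take a finitary permutation $\pi$ of $\vk$ agreeing
with $p$ on $d(\gamma_i)$. Then $\lambda=\pi\gamma_i\pi^{-1}$ is a move in
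$\Lambda$ with $d(\lambda)\sle J'$. There is $j\notin J'$ with
$\gamma'_j=\lambda^{(j)}$, and $i\mapsto j$ extends $p$ to a bijection of
the same kind. Symmetrically, the least index outside $J'$ can be added to
the range. Alternating these steps $\vk$ times, with unions at limit
stages, proves the claim.

\begin{claim}\label{exist}
Some element of $\Sigma\cap T$ is generic on $K$.
\end{claim}

Partition $K$ into sets $K_\xi$ $(\xi<\vk)$ of cardinality $\vk$. There
is $\eta\in T$ which is generic on every $K_\xi$. To obtain it, assign
disjoint subsets of $K_\xi$ of cardinality $\vk$ to the moves
$\lambda\in\Lambda$. Put $\eta_j=\lambda^{(j)}$ if $j$ is assigned to
$\lambda$ and exceeds all members of $d(\lambda)$, and put $\eta_j=1$
otherwise.

There are $2^\vk$ unions of sets $K_\xi$. Hence two distinct unions
$J,J'$ satisfy $\gamma=(\eta_J)^{-1}\eta_{J'}\in\Sigma$. We may assume
that $K_\xi\sle J'\setminus J$ for some $\xi$. Write $\beta=\eta_J$.

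Let $\lambda\in\Lambda$ be a move, and let $V$ be a finite $\beta$-closed
set containing $d(\lambda)$. Passing to a copy, assume that $\lambda$ is an
$i$-move with $i\notin V$. Then $\beta_V\lambda\beta_V^{-1}$ is an
$i$-move in $\Lambda$. So for $\vk$ indices $j\in K_\xi\setminus V$ we have
$\eta_j=\beta_V\lambda^{(j)}\beta_V^{-1}$. For such $j$, the automorphisms
$\beta$ and $\beta_V$ agree on $G(V\cup\{j\})$, and therefore
$$
\gamma x=\beta^{-1}\beta_V\lambda^{(j)}x=\lambda^{(j)}x\qquad(x\in\cB_j).
$$
This proves the claim.

Take $\gamma$ from Claim \ref{exist}. Since $(\gamma\alpha)_j=\gamma_j$
for $j\in K$, the element $\gamma\alpha$ is also generic on $K$. By Claim
\ref{conj}, it is conjugate to $\gamma$ by an element of $\Sigma$. Hence
$\alpha\in\Sigma$.
\end{proof}

\begin{Th}\label{SIP}
Every subgroup of $\Gamma$ of index at most $\vk$ contains
$\Gamma_{(\cU)}$ for some small $\cU\sle\cX$. If $\vk=\aleph_0$, this holds
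for every subgroup of index less than $2^{\aleph_0}$.
\end{Th}

\begin{proof}
Dixon, Neumann and Thomas proved both statements with $\Pi$ in place of
$\Gamma$ \cite[Theorems 1 and $2^\flat$]{DNT}. So the given subgroup
contains some $\Pi_{(\cU)}$. Apply Proposition \ref{Generic} to its
intersection with $\Gamma_{(\cU)}$.
\end{proof}

\section{Isomorphisms of automorphism groups}

Let $\Gamma$ act on a set $\Omega$ of cardinality at most $\vk$. A
{\it support} of $\omega\in\Omega$ is a small set $\cU\sle\cX$ such that
$\Gamma_{(\cU)}$ fixes $\omega$. In that case the letters occurring in
$\gamma\cU$ form a support of $\gamma\omega$. For $\cA\sle\cX$, let
$\Omega_\cA$ be the set of points having a support contained in $\cA$.

\begin{Lem}\label{Supp}
{\rm (i)} Every point has a support. A small set $\cU$ is a support of
$\omega$ as soon as $\Pi_{(\cU)}$ fixes $\omega$.

{\rm (ii)} We have $\Omega_\cA\cap\Omega_\cB=\Omega_{\cA\cap\cB}$. If
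$|\cX\setminus\cA|=\vk$, then $\Omega_\cA$ is the set of fixed points of
$\Pi_{(\cA)}$.

{\rm (iii)} For an injection $a:\cX\to\cX$, put $a\omega=\pi\omega$, where
$\pi\in\Pi$ agrees with $a$ on a support of $\omega$. This defines a
bijection $\Omega\to\Omega_{a\cX}$ satisfying
$\gamma^a(a\omega)=a(\gamma\omega)$. It commutes with equivariant maps,
and it is a homomorphism if $\Omega$ is a group on which $\Gamma$ acts by
automorphisms.
\end{Lem}

\begin{proof}
(i). Use Theorem \ref{SIP} and Proposition \ref{Generic}.

(ii). For small $\cU,\cV$, the groups $\Pi_{(\cU)}$ and $\Pi_{(\cV)}$
generate $\Pi_{(\cU\cap\cV)}$ \cite{DNT}. By (i), the intersection of two
supports is therefore a support. If $\Pi_{(\cA)}$ fixes a point with
support $\cU$, choose $\pi\in\Pi_{(\cA)}$ moving $\cU\setminus\cA$ off
$\cU$. Then $\cU\cap\pi\cU$ is a support contained in $\cA$.

(iii). On any small set, $a$ agrees with a permutation. Thus finitely many
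points, and finitely many choices of their supports, can be handled by one
permutation $\pi$. This gives all assertions except the formula. For the
formula, let $\cU$ support $\omega$, and let $\pi$ agree with $a$ on the
letters occurring in $\cU\cup\gamma\cU$. Then $\gamma^a\pi$ and
$\pi\gamma$ agree on $\cU$.
\end{proof}

Let $S$ be the normal subgroup of $\Gamma$ formed by the elements with at
most $\vk$ conjugates. By Tolstykh's \cite[Proposition 1.2]{T3}, an
automorphism $\sigma$ lies in $S$ if and only if there are a group word
$w$ and a finite tuple $\vec u$ in $G$ with
\begin{equation}\label{poly}
\sigma(t)=w(t;\vec u)\qquad(t\in G).
\end{equation}
In particular, $|S|\le\vk$, and $S$ contains the inner automorphisms
$\tau_g:t\mapsto gtg^{-1}$.

\begin{Lem}\label{S}
Let $\eps$ be an endomorphism of $G$.

{\rm (i)} If a word $p$ satisfies $p(t,t';\vec u)=1$ for all $t,t'\in G$,
then $p(t,t';\eps\vec u)=1$ for all $t,t'\in G$.

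{\rm (ii)} Replacing $\vec u$ by $\eps\vec u$ in \eqref{poly} defines an
endomorphism $\eps_*$ of $S$. If $\eps\in\Gamma$, then $\eps_*$ is
conjugation by $\eps$.

{\rm (iii)} The centralizer of $\Inn(G)$ in $S$ is the center $Z(S)$.
\end{Lem}

\begin{proof}
(i). Take for $t,t'$ two letters not occurring in $\vec u$. Apply an
endomorphism which sends them to arbitrary elements and agrees with $\eps$
on the other letters.

(ii). By (i), the map $t\mapsto w(t;\eps\vec u)$ is an endomorphism of $G$
depending only on $\sigma$. The construction respects composition and the
identity, so this endomorphism is invertible. The last assertion is
immediate.

(iii). If $\zeta$ centralizes $\Inn(G)$, then $\zeta g=gf(g)$ for a
homomorphism $f:G\to Z(G)$. Let $m$ be the exponent sum of $t$ in
\eqref{poly}. Since $w(1;\vec u)=1$, the automorphism $\sigma$ acts as the
$m$th power map on both $G/G'$ and $Z(G)$. Hence
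$\sigma\zeta g=\sigma(g)f(g)^m=\zeta\sigma g$.
\end{proof}

Now let $H$ be another nontrivial relatively free group of infinite rank,
in any variety. Let $\cY$ be a basis of $H$ and $e$ its exponent. Suppose
that an isomorphism $\Aut(G)\to\Aut(H)$ is given, and use it to identify
both groups with $\Gamma$.

The ranks are equal. Otherwise, say, $|H|<\vk$. A support of $h\in H$ has
$\vk$ disjoint translates $\pi_i\cU$ with $\pi_i\in\Pi$, and two of the
elements $\pi_ih$ coincide. Then $h$ has empty support. So $\Gamma$ acts
trivially on $H$, which is absurd.

Consequently, Lemmas \ref{Supp} and \ref{S} apply to $H$ and $\cY$ as well,
with the same subgroup $S$. In particular, injections of $\cX$ and
injections of $\cY$ both act on $G$, on $H$ and on $S$. Unless stated
otherwise, supports refer to $\cX$.

\begin{Lem}\label{Fix}
Let $\cA\sle\cX$ have cardinality $\vk$. If $\gamma\in\Gamma$ fixes
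$H_\cA$ pointwise, then it fixes $\cA$ pointwise.
\end{Lem}

\begin{proof}
Write $\cA=a\cX$ for an injection $a$. Let $x\in\cX$, and let
$\cV\sle\cY$ be a support of $x$ with respect to $\cY$. The members of
$\cY$ lie in one $\Gamma$-orbit. Hence either they all have finite
supports, or they all have supports of one infinite cardinality less than
$\vk$. So a single small set supports all members of $\cV$. Let
$\pi\in\Pi$ agree with $a$ on this set and on $x$. Then
$\pi\cV\sle H_\cA$, so $\pi^{-1}\gamma\pi$ fixes $\cV$ pointwise and
therefore fixes $x$. Thus $\gamma$ fixes $ax$.
\end{proof}

We write $*$ for the free product in the variety generated by $H$.

\begin{Prop}\label{Decomp}
Let $\cX=\bigsqcup_{i\in I}a_i\cX$, where the $a_i$ are injections.
Suppose that $|I|=2$ or $e>0$. Then the elements $a_iy$
$(i\in I,\ y\in\cY)$ form a basis of $H$. In particular,
$H=\mathop{*}_{i\in I}H_{a_i\cX}$.
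\end{Prop}

\begin{proof}
Choose injections $c_i$ with $\cY=\bigsqcup_{i\in I}c_i\cY$. Define
endomorphisms $\mu$ of $H$ and $\nu$ of $G$ by
$$
\mu(c_iy)=a_iy\quad(y\in\cY),\qquad \nu(a_ix)=c_ix\quad(x\in\cX).
$$
We have to show that $\mu$ is an automorphism.

Write an element of $S$ in the form \eqref{poly}, either on $G$ or on $H$.
Conjugation acts on it by acting on the tuple $\vec u$, and hence so do
the injections $a_i$ and $c_i$. It follows that
$$
\mu_*c_i=a_i,\qquad \nu_*a_i=c_i\qquad\text{on }S.
$$
Thus $\nu_*\mu_*$ fixes every $\tau_{c_iy}$, and so it fixes $\Inn(H)$
pointwise. This gives
\begin{equation}\label{kernel}
\ker\mu\le Z(H).
\end{equation}
Likewise, $\mu_*\nu_*$ fixes the normal subgroup $\Inn(G)$ of $S$
pointwise. Hence $\sigma^{-1}\mu_*\nu_*(\sigma)$ centralizes $\Inn(G)$ for
every $\sigma\in S$, and Lemma \ref{S}\,(iii) gives $S=\mu_*(S)Z(S)$. The
group $Z(S)$ acts trivially on $H/Z(H)$. So for each $h\in H$ there are a
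word $w$ and a tuple $\vec u$ {\it in $\mu H$} such that
\begin{equation}\label{inner}
hth^{-1}\equiv w(t;\vec u)\pmod{Z(H)}\qquad(t\in H).
\end{equation}

\begin{claim}\label{nohom}
Let $d=0$ if $e=0$, and let $d$ be a prime divisor of $e$ otherwise. Then
every homomorphism $f:H\to\Z/d\Z$ vanishing on $\mu H$ is zero.
\end{claim}

Suppose not. We may assume that $f(h)=1$ for some $h$. There is $z\ne1$ in
$\ker f$ with $z^d=1$. This is clear for $d=0$. For $d>0$ take
$z=(y^{-1}y')^{e/d}$, where $y,y'$ are distinct members of $\cY$ with
$f(y)=f(y')$.

By \eqref{inner}, we have $[w(t;\vec u)^{-1}hth^{-1},t']=1$ for all
$t,t'\in H$. Apply Lemma \ref{S}\,(i), first with the endomorphism
$s\mapsto z^{f(s)}$ and then with the trivial endomorphism. We obtain
$$
ztz^{-1}\equiv w(t;1,\ldots,1)\equiv t\pmod{Z(H)}\qquad(t\in H).
$$
So either $z$ itself or some $[z,t]$ is a central element $z_0\ne1$ with
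$z_0^d=1$ and $f(z_0)=0$. Then $t\mapsto tz_0^{f(t)}$ is a nontrivial
automorphism of $H$ fixing every $H_{a_i\cX}$ pointwise. This contradicts
Lemma \ref{Fix}.

\begin{claim}\label{abel}
The endomorphism $\mu$ induces an automorphism of $N=H/H'$.
\end{claim}

Divide $\cY$ into pairs $(y,y')$, and define $\varphi\in\Gamma$ by
$\varphi y=y'$, $\varphi y'=yy'$. In additive notation,
$\varphi^2-\varphi=1$ on $N$. By Lemma \ref{Supp}\,(iii), the endomorphism
$$
p_i=(\varphi^{a_i})^2-\varphi^{a_i}
$$
of $N$ is the identity on $a_iN$ and is zero on $a_jN$ for $j\ne i$. Hence
the sum of the $a_iN$ is direct, and $\mu$ is injective on $N$.

If $e>0$, surjectivity follows at once from Claim \ref{nohom}. Let $e=0$
and $I=\{1,2\}$. Since $N$ is free abelian, Claim \ref{nohom} shows that
an endomorphism of $N$ is determined by its restriction to $a_1N+a_2N$.
Therefore $p_1+p_2=1$, and $\pi p_i=p_i$ for all $\pi\in\Pi_{(a_i\cX)}$.
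By Lemma \ref{Supp}\,(ii), we have $p_iN\sle a_iN$. Thus $N=a_1N+a_2N$, as
required.

By \eqref{inner}, the subgroup $L=\mu(H)Z(H)$ is normal, and every inner
automorphism of $H/L$ is a power map. Power maps commute, so $H/L$ is
nilpotent. It is also perfect by Claim \ref{abel}. Hence $L=H$. It follows
that $H'\le\mu H$, and so $\mu$ is surjective.

Since $H$ is relatively free, $\mu$ splits. By \eqref{kernel}, its kernel
is then an abelian direct factor of $H$, and meets $H'$ trivially. But
$\ker\mu\le H'$ by Claim \ref{abel}. So $\mu$ is injective.
\end{proof}

An element is {\it primitive} if it belongs to some basis.

\begin{Prop}\label{Prim}
There is a $\Gamma$-equivariant bijection $\theta$ from the primitive
elements of $G$ onto those of $H$ such that $\theta\cX$ is a basis of $H$
and $H_\cE=\str{\theta\cE}$ for every finite $\cE\sle\cX$.
\end{Prop}

\begin{proof}
(a). Put $P_x=H_{\{x\}}$. Let $\cX=\cA\sqcup\{x\}\sqcup\cB$ with
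$|\cA|=|\cB|=\vk$. By Proposition \ref{Decomp},
$$
H=H_{\cA\cup\{x\}}*H_\cB=H_\cA*H_{\cB\cup\{x\}}.
$$
Let $r$ be the retraction onto $H_{\cA\cup\{x\}}$ which kills $H_\cB$. It
commutes with $\Pi_{(\cB\cup\{x\})}$. By Lemma \ref{Supp}\,(ii), it
therefore retracts $H_{\cB\cup\{x\}}$ onto $P_x$. Applying $r$ to the
second decomposition, we see that $H_\cA$ and $P_x$ generate
$H_{\cA\cup\{x\}}$. As $P_x$ is a retract of $H_{\cB\cup\{x\}}$, we get
$H_{\cA\cup\{x\}}=H_\cA*P_x$.

More generally, let $\cX=\cA\sqcup\cE\sqcup\cB$ with $\cE$ finite and
$|\cA|=|\cB|=\vk$. By induction, the $P_x$ with $x\in\cE$ generate their
free product $P_\cE$, and
\begin{equation}\label{three}
H_{\cA\cup\cE}=H_\cA*P_\cE,\quad H_{\cB\cup\cE}=P_\cE*H_\cB,\quad
H=H_\cA*P_\cE*H_\cB.
\end{equation}
Intersecting the first two groups gives $H_\cE=P_\cE$. The groups $P_x$
are permuted transitively by $\Pi$. They are nontrivial, since otherwise
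\eqref{three} would make a transposition of two letters act trivially on
$H$.

(b). We show that $P=P_x$ is cyclic. Extend an automorphism of $P$ to an
automorphism $\gamma$ of $H=H_\cA*P*H_\cB$ by the identity on the other
factors. By Lemma \ref{Fix}, $\gamma$ fixes $\cA\cup\cB$ pointwise. It
commutes with $\Pi_{(\cA\cup\{x\})}$ and $\Pi_{(\cB\cup\{x\})}$, so
$\gamma x\in\str x$. Automorphisms of $G$ of this form commute. Thus
$\Aut(P)$ is abelian, and in particular $P$ is nilpotent.

Since $P$ is a retract of $H$, every endomorphism of $P/P'$ lifts to $P$.
An endomorphism of a nilpotent group which is the identity on the
abelianization is invertible. So automorphisms lift to automorphisms, and
$\Aut(P/P')$ is abelian. Now $P/P'$ is a direct summand of a free
$\Z/e\Z$-module. If it were not cyclic, it would have a summand
$C\oplus C$ with $C\ne0$ cyclic, and $\Aut(C\oplus C)$ is nonabelian.
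Hence $P/P'$ is cyclic, and so is $P$.

(c). We show that a generator of $P$ is primitive in $H$. By
\eqref{three}, it suffices to check that $P\cong\Z/e\Z$. If $e=0$, this
holds because $P$ is a nontrivial cyclic retract of $H$. Let $e>0$, and let
$\cU$ support $h\in H$. Partition $\cX$ into sets of cardinality $\vk$, each
containing at most one member of $\cU$. By Proposition \ref{Decomp}, $h$
has a support within finitely many of these sets. Intersecting it with
$\cU$ gives a finite support. By (a), the groups $P_x$ therefore generate
$H$. Since $H/H'$ has exponent $e$, their common order is $e$.

(d). By (c), some primitive element of $H$ has a finite support. Then all
primitive elements do, and hence all elements do. By (a),
$H=\mathop{*}_{x\in\cX}P_x$.

Fix a letter $x_0$ and a generator $y_0$ of $P_{x_0}$. Put
$\theta(\gamma x_0)=\gamma y_0$. This is a well-defined equivariant map
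onto the primitive elements of $H$, and $\theta x$ generates $P_x$. Thus
$\theta\cX$ is a basis, and $\Pi=\Sym(\theta\cX)$. Apply Lemma
\ref{Supp}\,(i), for $H$ with this basis, to the point $x_0\in G$. It shows
that the stabilizer of $y_0$ fixes $x_0$. So $\theta$ is injective.
\end{proof}

Following Goetz \cite{Go}, we call a bijection $\Theta:G\to H$ a {\it weak
isomorphism} if there are group words $v,v'$ in two variables such that
$$
\Theta(gg')=v(\Theta g,\Theta g'),\qquad
\Theta^{-1}(hh')=v'(\Theta^{-1}h,\Theta^{-1}h')
$$
for all $g,g'\in G$ and $h,h'\in H$. We call $v$ the {\it word of
$\Theta$}. These equations show that
$\gamma\mapsto\Theta\gamma\Theta^{-1}$ is an isomorphism
$\Aut(G)\to\Aut(H)$. Operations defined by words play a similar role in
the work of Plotkin and Zhitomirski on categories of free algebras
\cite{PZ}, where all homomorphisms are part of the data.

\begin{Th}\label{Iso}
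Let $G$ and $H$ be nontrivial relatively free groups of infinite rank, in
arbitrary varieties. Every isomorphism $\Aut(G)\to\Aut(H)$ has the form
$\gamma\mapsto\Theta\gamma\Theta^{-1}$ for a weak isomorphism
$\Theta:G\to H$.
\end{Th}

\begin{proof}
Take $\theta$ from Proposition \ref{Prim}. Let $x_1,x_2,x_3$ be distinct
letters, and put $y_i=\theta x_i$. Considering supports, we find a word
$v$ and an integer $j$ with $\theta(x_1x_2)=v(y_1,y_2)$ and
$\theta(x_1^{-1})=y_1^j$. Put $h\circ h'=v(h,h')$. By equivariance,
$\theta(gg')=\theta g\circ\theta g'$ whenever $g,g'$ are distinct members
of a basis of $G$. Therefore
\begin{gather*}
(y_1\circ y_2)\circ y_3=y_1\circ(y_2\circ y_3),\\
(y_1\circ y_2)\circ y_2^j=y_1,\qquad y_1^j\circ(y_1\circ y_2)=y_2.
\end{gather*}
As the $y_i$ belong to a basis, these equations hold identically in $H$.
Together with $1\circ1=1$, they show that $(H,\circ)$ is a group with
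identity $1$ and inversion $h\mapsto h^j$.

For a product $u=l_1\cdots l_n$ of letters and inverses of letters, put
$\Theta u=\theta l_1\circ\cdots\circ\theta l_n$. If the letter $x$ is not
used in this product, induction on $n$ gives
\begin{equation}\label{ext}
\theta(xu)=\theta x\circ\Theta u.
\end{equation}
Hence $\Theta u$ depends only on the element $u\in G$, and we obtain a
homomorphism $\Theta:G\to(H,\circ)$. It is injective by \eqref{ext}, because
$\theta$ is injective.

Let $\gamma\in\Gamma$ and $u\in\str\cE$, where $\cE\sle\cX$ is finite.
Then $\Theta u\in H_\cE$. Choose an injection $a$ as in \eqref{approx}
whose image omits a letter $x$. Applying $\gamma^a$ to \eqref{ext} gives
$\theta(x\cdot\gamma u)=\theta x\circ\gamma\Theta u$. Hence
$\Theta\gamma u=\gamma\Theta u$. So $\Theta$ is equivariant, and in
particular it extends $\theta$.

Let $h\in H$, and let $y\in\theta\cX$ not occur in $h$. The substitution
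$y\mapsto y\circ h$, fixing the other members of $\theta\cX$, has inverse
$y\mapsto y\circ h^j$. Thus $y$ and $y\circ h$ are both primitive and lie
in the image of $\Theta$. So $\Theta$ is surjective.

Finally, $\Theta^{-1}(y_1y_2)$ is fixed by the stabilizer of $x_1$ and
$x_2$, so it equals $v'(x_1,x_2)$ for a word $v'$. Then $y_1y_2$ is the
value of $v'$ at $y_1,y_2$ in the group $(H,\circ)$. This is an equation
between words in $y_1,y_2$, and so it holds identically in $H$. Hence
$\Theta$ is a weak isomorphism.
\end{proof}

\section{Automorphism towers}

From now on $e$ is the exponent of $G$, and $x,y,z$ are distinct letters.
Suppose that a word $v$ defines a group operation $g\circ g'=v(g,g')$ on
$G$. This is the case for the word of any weak automorphism. Since
$1\circ1=1$, the identity element is $1$. Thus $v(x,1)=x$ and $v(1,y)=y$,
whence $v(x,y)\in xy\str{x,y}'$. In particular,
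\begin{equation}\label{comm}
g\circ g'=gg'\quad\text{whenever $g$ and $g'$ commute.}
\end{equation}
So the two operations have the same powers and inverses.

\begin{Prop}\label{Crit}
{\rm (i)} The center $Z$ of $\Gamma$ is finite and consists of the
automorphisms of the form $g\mapsto g^m$.

{\rm (ii)} A weak automorphism of $G$ with word $v$ induces an inner
automorphism of $\Gamma$ if and only if $v(x,y)=(x^ny^n)^m$ in $G$ for some
integers $m,n$ with $mn\equiv1\pmod e$.

{\rm (iii)} The group $\Aut(\Gamma)/\Inn(\Gamma)$ is at most countable.

{\rm (iv)} If $e=0$ and $G$ is nonabelian, then $\Gamma$ is complete if
and only if the word of every weak automorphism of $G$ equals $xy$ or $yx$
in $G$.
\end{Prop}

\begin{proof}
A map $G\to G$ commuting with $\Gamma$ takes $x$ into $\str x$. So, for
some $m$, it takes every primitive element to its $m$th power.

(i). For a central automorphism we obtain the law $(xy)^m=x^my^m$. Hence
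it is the $m$th power map on all of $G$. Here $m$ is a unit modulo $e$, so
there are finitely many possibilities. The converse is clear.

(ii), (iii). If two weak automorphisms $\Theta_1,\Theta_2$ have the same
word, then $\Theta_1^{-1}\Theta_2\in\Gamma$. With Theorem \ref{Iso} this
proves (iii). It also proves sufficiency in (ii), because $g\mapsto g^m$
is a weak automorphism with word $(x^ny^n)^m$ and commutes with $\Gamma$.

Conversely, let $\Theta$ induce an inner automorphism. Multiplying $\Theta$
on the right by an element of $\Gamma$ does not change its word, so we may
assume that $\Theta$ commutes with $\Gamma$. On primitive elements,
$\Theta$ and $\Theta^{-1}$ are then the $m$th and $n$th power maps for some
$m,n$. By \eqref{comm}, $x=\Theta(x^n)=x^{mn}$. Also $(xy)^m=v(x^m,y^m)$,
and it remains to substitute $x^n,y^n$ for $x,y$.

(iv). Here $m=n=\pm1$, and inversion is not an automorphism of $G$. Apply
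(i), (ii) and Theorem \ref{Iso}.
\end{proof}

The first assertion of the next lemma is a known consequence of the small
index property \cite{BR1,T4}.

\begin{Lem}\label{Lift}
{\rm (i)} The group $\Gamma$ has no proper normal subgroup of index at
most $\vk$. In particular, every homomorphism $\Gamma\to Z$ is trivial.

{\rm (ii)} Every automorphism $\Delta$ of $\Gamma/Z$ is induced by a
unique automorphism of $\Gamma$.
\end{Lem}

\begin{proof}
(i). Let $N$ be normal of index at most $\vk$. If $\cU$ supports the point
$N$ of $\Gamma/N$, then so does $\pi\cU$ for every $\pi\in\Pi$. By Lemma
\ref{Supp}\,(ii), this point has empty support. Hence $N=\Gamma$.

(ii). Let $\Gamma$ act through $\Delta$ on the set of $Z$-orbits in $G$,
and let $\cU_0$ support the orbit $Zx$. For $\gamma\in\Gamma_{(\cU_0)}$,
exactly one member of the coset $\Delta(\gamma Z)$ fixes $x$. So on
$\Gamma_{(\cU_0)}$ the map $\gamma\mapsto\Delta(\gamma Z)$ lifts to a
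homomorphism into $\Gamma$. The same then holds on each conjugate of
$\Gamma_{(\cU_0)}$.

For each small $\cU\sle\cX$, choose an injection $a_\cU$ which fixes $\cU$
pointwise and whose image omits $\vk$ letters. All the automorphisms
$\gamma^{a_\cU}$ lie in one conjugate of $\Gamma_{(\cU_0)}$. We thus get
homomorphisms $\ell_\cU:\Gamma\to\Gamma$ with
$\ell_\cU(\gamma)\in\Delta(\gamma^{a_\cU}Z)$.

Fix an ultrafilter on the set of small subsets of $\cX$ which contains
$\{\cU:\cU\supseteq\cV\}$ for every small $\cV$. Let $\gamma\in\Gamma$ and
$g\in G$. By \eqref{approx}, for almost all $\cU$ the automorphisms
$\gamma^{a_\cU}$ and $\gamma$ agree on a given support of $Zg$. Then
$\ell_\cU(\gamma)g$ lies in the finite set $\Delta(\gamma Z)g$. So it takes
one value for almost all $\cU$, and we call this value $\ell(\gamma)g$.
This defines an action $\ell$ of $\Gamma$ on $G$ by automorphisms.

If $\gamma'\in\Delta(\gamma Z)$, the automorphism
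$\zeta=(\gamma')^{-1}\ell(\gamma)$ takes every $g$ into $Zg$. Compare
$\zeta x$, $\zeta y$ and $\zeta(xy)$ modulo $G'$. We find that $\zeta$
raises all letters to the same power, so $\zeta\in Z$. Thus $\ell$ induces
$\Delta$.

By (i), two endomorphisms of $\Gamma$ that agree modulo $Z$ are equal. This
gives uniqueness, and it shows that a lift of $\Delta^{-1}$ is inverse to
$\ell$.
\end{proof}

\begin{Th}\label{Tower}
For every relatively free group $G$ of infinite rank, the group
$\Aut(\Aut(G))$ is complete.
\end{Th}

\begin{proof}
Put $\overline\Gamma=\Gamma/Z$. If $\zeta Z$ is central in
$\overline\Gamma$, then $\gamma\mapsto[\gamma,\zeta]$ is a homomorphism
$\Gamma\to Z$, and so $\zeta\in Z$. Thus $\overline\Gamma$ is centerless.
By Lemma \ref{Lift}\,(ii), $\Aut(\Gamma)\cong\Aut(\overline\Gamma)$, with
inner automorphisms corresponding to inner automorphisms.

By Proposition \ref{Crit}\,(iii) and Lemma \ref{Lift}\,(i),
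$\Inn(\overline\Gamma)$ is the least normal subgroup of
$\Aut(\overline\Gamma)$ of at most countable index. It is therefore
characteristic. For a centerless group, this implies completeness of the
automorphism group by Burnside's criterion \cite{Bu}.
\end{proof}

Weak automorphisms whose words are not of the form in Proposition
\ref{Crit}\,(ii) were found by Barbosa Fernandes and Tsurkov \cite{FT} in
a nilpotent variety of exponent $4$. The following example shows that
Theorem \ref{Tower} is sharp for centerless groups as well.

\begin{Prop}\label{Example}
Let $F$ be a free group of infinite rank and $G=F/F''(F')^6$. Then $G$ is
centerless, and $\Aut(G)$ has an outer automorphism.
\end{Prop}

\begin{proof}
For $p=2,3$ put $G_p=F/F''(F')^p$. These groups are nonabelian, and $G$ is
a subdirect product of them. The Magnus embedding modulo $p$ places $G_p$
in $M\rtimes F/F'$, where $M$ is a free module over the domain
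$(\Z/p\Z)[F/F']$, and $G_p$ projects onto $F/F'$. A central element of
$G_p$ acts trivially on the nonzero subgroup $G_p'$ of $M$, so it lies in
$M$. It is then fixed by $F/F'$, and so it is trivial. Hence $G$ is
centerless.

Let
$$
v(x,y)=xy(y^{-1}x^{-1}yx)^3.
$$
This word gives the opposite multiplication on $G_2$ and the usual one on
$G_3$. Thus $(G,\circ)$ is a subgroup of $G_2^{\rm op}\times G_3$, and it
lies in the variety of $G$. Let $\Theta:G\to(G,\circ)$ be the homomorphism
fixing all letters. It induces reversal of words on $G_2$ and the identity
on $G_3$, so $\Theta^2=1$. Hence $\Theta$ is a weak automorphism with word
$v$. In $G$ this word differs from both $xy$ and $yx$. Since $e=0$, the
result follows from Proposition \ref{Crit}\,(ii).
\end{proof}

\section{Relatively free groups $F/R'$}

In this section $F$ is a free group of infinite rank, $R$ is a proper
fully invariant subgroup of $F$, $G=F/R'$ and $Q=F/R$. We use the same
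names for the letters in $F$, $G$ and $Q$.

For each letter $t$, the Fox derivative \cite{Fox} induces a map
$\partial_t:G\to\Z[Q]$. It takes $t$ to $1$ and the other letters to $0$,
and it satisfies $\partial_t(gg')=\partial_tg+g\,\partial_tg'$. We shall
use the chain rule and the formula $g-1=\sum_t(\partial_tg)(t-1)$ in
$\Z[Q]$. By Magnus's theorem \cite{Ma}, two elements of $G$ with the same
derivatives are equal.

For $R=1$ the following lemma goes back to H.~Neumann \cite{Ne}. In general
the ring $\Z[Q]$ may have zero divisors and nontrivial units.

\begin{Lem}\label{Words}
If a word $v$ defines a group operation $\circ$ on $G$, then $v(x,y)=xy$
or $v(x,y)=yx$ in $G$.
\end{Lem}

\begin{proof}
Put $A(x,y)=\partial_xv(x,y)$ and $B(x,y)=\partial_yv(x,y)$. As $R$ is
fully invariant, arbitrary elements of $Q$ may be substituted for the
letters in any equation in $\Z[Q]$. From $v(x,1)=x$ and $v(1,y)=y$ we get
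$A(x,1)=B(1,y)=1$. Differentiating the associative law with respect to $x$,
$z$ and $y$ gives
\begin{align}
A(x\circ y,z)A(x,y)&=A(x,y\circ z),\label{dx}\\
B(x\circ y,z)&=B(x,y\circ z)B(y,z),\label{dz}\\
A(x\circ y,z)B(x,y)&=B(x,y\circ z)A(y,z).\label{dy}
\end{align}

Let $C$ be the nontrivial cyclic subgroup of $Q$ generated by $x$. The
elements $\alpha(x)=A(1,x)$ and $\beta(x)=B(x,1)$ lie in $\Z[C]$ and have
augmentation $1$. Write $p=x\circ y\in Q$. Setting $x=1$ in \eqref{dx} and
$z=1$ in \eqref{dz}, and renaming letters, we get
\begin{equation}\label{AB}
A(x,y)\alpha(x)=\alpha(p),\qquad B(x,y)\beta(y)=\beta(p).
\end{equation}
The substitution $y=x^{-1}$ shows that $\alpha(x)$ and $\beta(x)$ are
units of $\Z[C]$.

Put $\chi(x)=\alpha(x)^{-1}\beta(x)$. Setting $y=1$ in \eqref{dy} and
renaming gives $A(x,y)\beta(x)=B(x,y)\alpha(y)$. By \eqref{AB}, this says
that
$$
\chi(x)\chi(y)=\chi(p).
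$$
Suppose that $\chi(x)$ involves $s$ group elements. Since
$\str x\cap\str y=1$ in $Q$, the left side involves exactly $s^2$ group
elements. The right side involves at most $s$. As the augmentation is $1$,
we conclude that $\chi(x)=x^k$ for some $k$. Hence
\begin{equation}\label{k}
p^k=x^ky^k,\qquad A(x,y)=\alpha(p)\alpha(x)^{-1},\qquad
B(x,y)=\alpha(p)x^k\alpha(y)^{-1}.
\end{equation}

Now put $\delta(x)=\alpha(x)^{-1}(x-1)$. The equation
$p-1=A(x,y)(x-1)+B(x,y)(y-1)$ becomes
$$
\delta(p)=\delta(x)+x^k\delta(y).
$$
Pass to $\Z[Q/Q']$, where $p=xy$. If $x^i\notin\{1,x^k\}$, then $x^iy^i$
does not occur on the right, so $x^i$ does not occur in $\delta(x)$. Since
$\delta(x)$ has augmentation $0$, it equals $d(x^k-1)$ for an integer $d$.
Thus
\begin{equation}\label{d}
x-1=d\,\alpha(x)(x^k-1),
\end{equation}
and so $d=\pm1$. Apply to \eqref{d} the homomorphism
$\sum n_ix^i\mapsto x^{\sum in_i}$ from the additive group of $\Z[C]$ to
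$C$. It gives $x=x^{dk}$, and we may therefore take $k=d$.

An element of $\Z[C]$ annihilating $x-1$ has all its coefficients equal.
If its augmentation is $0$, it is zero. So \eqref{d} gives $\alpha(x)=1$
when $d=1$, and $\alpha(x)=x$ when $d=-1$.

In the first case \eqref{k} yields $A=1$ and $B=x$. In the second it
yields $p=yx$, $A=y$ and $B=1$. These are the derivatives of $xy$ and of
$yx$ respectively, and Magnus's theorem finishes the proof.
\end{proof}

\begin{Th}\label{FR}
Let $F$ be a free group of infinite rank and $R$ any fully invariant
subgroup of $F$. Then $\Aut(F/R')$ is complete if and only if $R\ne F$.
\end{Th}

\begin{proof}
Let $R\ne F$. The group $F/R'$ has exponent $0$, since it maps onto $F/F'$.
It is nonabelian, since $\partial_x(xy)=1\ne y=\partial_x(yx)$. Apply Lemma
\ref{Words} and Proposition \ref{Crit}\,(iv). If $R=F$, inversion is a
nontrivial central element of $\Aut(F/R')$.
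\end{proof}

\section{Residually torsion-free nilpotent relatively free groups}

The groups in the main theorem of \cite{T3} have the form $F/R'$ and are
also residually torsion-free nilpotent. We finish by showing that, for
nonabelian groups, the second property is sufficient by itself. For free
nilpotent groups the corresponding question about words was settled by
Tsurkov \cite{Ts}. The comparison of degrees under squaring used below
follows an idea from the last step of \cite{T3}.

Let $G_n$ be the subgroup of elements of $G$ having a positive power in the
$n$th term $\gamma_n(G)$ of the lower central series. The group
$L_n=G_n/G_{n+1}$ is torsion-free and central in $G/G_{n+1}$. We write
$L_n$ and $G/G'$ additively.

If $c(x,y)\in G_n$, then some positive power of $c(x,y)$ lies in
$\gamma_n(\str{x,y})$. Commutators of weight $n$ are multilinear modulo
$\gamma_{n+1}(G)$. Hence $c$ induces a map $G/G'\times G/G'\to L_n$
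satisfying
\begin{equation}\label{hom}
c(2s,2t)=2^nc(s,t).
\end{equation}

\begin{Th}\label{RTFN}
Let $G$ be a nonabelian relatively free group of infinite rank which is
residually torsion-free nilpotent. Then $\Aut(G)$ is complete.
\end{Th}

\begin{proof}
We have $e=0$ and $\bigcap_nG_n=1$. Moreover, $[x,y]\notin G_3$. Otherwise
all factors $\gamma_n(G)/\gamma_{n+1}(G)$ with $n\ge2$ would be periodic,
and $G$ would be abelian.

Let $v$ be the word of a weak automorphism, and let $\circ$ be the
corresponding operation. Modulo $G_3$ we have $v(x,y)\equiv xy[x,y]^k$ for
some $k$, where $[x,y]=x^{-1}y^{-1}xy$. The commutator of $x$ and $y$ with
respect to $\circ$ is then congruent to $[x,y]^{2k+1}$. The original
multiplication is given by a word in the group $(G,\circ)$, so $x$ and $y$
generate $\str{x,y}$ in that group too. Modulo $G_3$, every element of
$\str{x,y}$ therefore has the form $x^i\circ y^j\circ[x,y]^{(2k+1)l}$.
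Applying this to $[x,y]$, we get $2k+1=\pm1$. After replacing $v(x,y)$ by
$v(y,x)$ if necessary, we may assume that
$$
v(x,y)=xy\,c(x,y),\qquad c(x,y)\in G_3.
$$

Suppose that $c(x,y)\in G_n$ with $n\ge3$. Associativity of $\circ$ says
that the induced map $c:G/G'\times G/G'\to L_n$ is a $2$-cocycle. It defines
a central extension $E$ of $G/G'$ by $L_n$, with multiplication
$$
(s,l)(t,l')=(s+t,\,l+l'+c(s,t)).
$$
The commutator map $c(s,t)-c(t,s)$ of $E$ is bilinear. Doubling both
arguments multiplies it by $4$, and also by $2^n$ according to
\eqref{hom}. So it vanishes, and $E$ is abelian.

By \eqref{comm}, $c(s,s)=0$. Squaring the equation
$(s,0)(t,0)=(s+t,c(s,t))$ now gives $c(2s,2t)=2c(s,t)$. Together with
\eqref{hom}, this shows that $c(x,y)\in G_{n+1}$.

By induction $c(x,y)=1$, and Proposition \ref{Crit}\,(iv) applies.
\end{proof}

\end{document}
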